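\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The sample complexity of multipartite entanglement quantification with local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The concentratable entanglements are multipartite entanglement measures that can be estimated by measuring individual qubits. For $s$ qubits and precision $\epsilon$, the best known guarantee, due to Coffman, Seshadri, Smith, and Beckey, is $O((3/2)^s\epsilon^{-2})$ copies. It has been open whether an exponential cost is necessary. We show that it is not. Using a projective 2-design with one possibly negative weight, we construct an adaptive protocol of single-qubit projective measurements that needs $(2+s/L)^{O(L)}$ copies, where $L=\log(8/\epsilon)$. At any fixed precision, its sample complexity and classical post-processing are polynomial in $s$, and it uses $O(s)$ measurement settings. We prove that $(2+s/L)^{\Omega(L)}$ copies are necessary for every single-copy protocol, even one that makes adaptive global measurements on a pure state. The single-copy sample complexity is thus determined up to a constant in the exponent. We also show that non-adaptive data, including data from a single measurement setting, suffice with $\exp[O(s^{1/3}L^{2/3})]$ copies. For general subsystems, this exponent is optimal among non-adaptive local protocols up to a factor $O(\log^{1/3}s)$.
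\end{abstract}
\maketitle

\section{Introduction}

Entanglement belongs to a composite system as a whole, yet since the first Bell tests it has mostly been observed by measuring the parts separately. Local randomized measurements (LRMs) \cite{brydges,elben} and local symmetric informationally complete (SIC) measurements \cite{stricker} now extend this practice to many qubits. As systems grow, the number of state preparations that these methods consume becomes the main constraint.

That number depends on which measurements are allowed. Joint measurements on several copies are the most powerful, global measurements on one copy come next, and local measurements on one copy are the weakest and the easiest to perform. Purity estimation shows how large the differences can be. At constant precision it takes $O(1)$ two-copy measurements, but $\Omega(2^{n/2})$ single-copy measurements on $n$ qubits \cite{cchl}.

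The concentratable entanglements (CEs) \cite{beckey21} are averages of subsystem purities, so one might expect the same behavior from them. Two-copy Bell measurements estimate the CE of $s$ qubits to precision $\epsilon$ from $O(\epsilon^{-2})$ samples \cite{beckey23}. Building on Ohnemus \textit{et al.} \cite{ohnemus}, Coffman \textit{et al.} \cite{coffman} showed that $O((3/2)^s\epsilon^{-2})$ LRMs suffice, as do $O((3/2)^s\epsilon^{-2}+3^{s/2}\epsilon^{-1})$ local SIC measurements. To our knowledge, these are still the best single-copy guarantees. Those authors asked for matching upper and lower bounds, and they raised the possibility of an exponential separation between local and two-copy measurements.

Later work has addressed neighboring questions. The CE is the rejection probability of the product test \cite{hm}, whose worst-case soundness is now known exactly \cite{sw,bjw}. Local measurements can efficiently test whether a pure multiqubit state is fully product \cite{beckey25}, and the closest product state can be learned with entangled measurements \cite{bakshi,bao}. Neither task determines the CE of a general state. There are also exponential single-copy lower bounds for testing whether a state is product across a cut \cite{liuwei,beckey25,akresh}. The Haar-random states used to prove them have CEs exponentially close to one, so they say nothing about estimation at constant precision.

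In this work, we determine the single-copy sample complexity of CE estimation up to a constant in the exponent. It is
\begin{equation}\label{eq:headline}
 \left(2+\frac{s}{L}\right)^{\Theta(L)},\qquad L:=\log\frac{8}{\epsilon},
\end{equation}
and it is achieved by single-qubit projective measurements whose bases are updated between shots. The cost is polynomial in $s$ at every fixed precision, which rules out the exponential separation. A quasi-polynomial separation does occur at inverse-polynomial precision.

We also determine how much can be done without adaptivity. A different post-processing of the LRM and SIC data of Ref.~\cite{coffman} lowers the cost from $\exp[\Theta(s)]$ to $\exp[O(s^{1/3})]$ at fixed precision, and no non-adaptive local protocol does much better on general subsystems.

\section{Preliminaries}

Logarithms are natural unless a base is shown. We take $\epsilon,\delta\in(0,1)$ and define $L$ by Eq.~\eqref{eq:headline}. For a unit vector $\ket{\phi}$ we write $\phi=\proj{\phi}$. The SWAP operator on two copies of a qubit is $\mathbb F$, and $\Pi_\pm=(\II\pm\mathbb F)/2$ project onto the triplet and singlet subspaces. A superscript $i$ means that the operator acts on the two copies of qubit $i$.

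\subsection{Concentratable Entanglement}

\begin{definition}[Concentratable Entanglement \cite{beckey21}]
For an $n$-qubit pure state $\ket\psi$ and a set $S\subseteq[n]$ of size $s\geq1$,
\begin{equation}
 \CC_{\ket\psi}(S)=1-\frac1{2^s}\sum_{\alpha\subseteq S}\tr[\rho_\alpha^2],
\end{equation}
where $\rho_\alpha$ is the reduced state on $\alpha$ and the empty set contributes $1$.
\end{definition}

For $S=[n]$ this is one quarter of the squared multipartite concurrence \cite{carvalho}. We label the qubits of $S$ by $1,\dots,s$ and write $\rho$ for their reduced state. The identity $\tr[\mathbb F(A\otimes B)]=\tr[AB]$ gives \cite{beckey23}
\begin{equation}\label{eq:Z}
 \CC_{\ket\psi}(S)=1-Z(\rho),\qquad Z(\rho):=\tr\Big[\rho^{\otimes2}\prod_{i=1}^s\Pi_+^i\Big].
\end{equation}
The function $Z$ is defined for any state of any number of qubits. It lies in $[0,1]$, is multiplicative under tensor products, and equals $1$ on zero qubits.

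All protocols considered here act on copies of $\rho$. A \emph{single-copy} protocol applies one positive operator-valued measure (POVM) to each copy, and may choose it using earlier outcomes. The protocol is \emph{local} if each POVM is a tensor product of single-qubit POVMs. It is \emph{non-adaptive} if all POVMs are chosen, possibly at random, before any outcome is seen. It has precision $\epsilon$ and confidence $1-\delta$ if its output obeys $\Pr[|\hat\CC-\CC_{\ket\psi}(S)|\geq\epsilon]\leq\delta$ for every input. We write $M$ for the number of copies used.

\subsection{Results from Classical Statistics}

Our upper bounds use two standard facts \cite{hoeffding,lerasle}.

\begin{proposition}[Hoeffding's inequality]\label{prop:hoeffding}
The mean of $\lceil(b-a)^2\log(2/\delta)/(2t^2)\rceil$ i.i.d.\ random variables in $[a,b]$ deviates from its expectation by $t$ or more with probability at most $\delta$.
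\end{proposition}

\begin{proposition}[Median-of-means (MoM)]\label{prop:mom}
Take $\lceil8\log(1/\delta)\rceil$ batches, each of $\lceil4v/t^2\rceil$ i.i.d.\ random variables with variance at most $v$. The median of the batch means deviates from the expectation by more than $t$ with probability at most $\delta$.
\end{proposition}

Our lower bounds use the total variation (TV) distance. It is subadditive over independent samples, and it bounds the difference between the expectations of any $[0,1]$-valued statistic. In particular, a test that is correct with probability $2/3$ under each of two distributions requires a TV distance of at least $1/3$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
Estimator & Upper bound on $M$ & Settings & Lower bound on $M$\\ \hline
LRM-MoM \cite{coffman} & $O((3/2)^s\epsilon^{-2})$ & $M/2$ & \\
SIC-MoM \cite{coffman} & $O((3/2)^s\epsilon^{-2}+3^{s/2}\epsilon^{-1})$ & $1$ & \\ \hline
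LRM-Arc (Thm.~\ref{thm:arc}) & $O(\exp[5.2\,(sL^2)^{1/3}])$ & $M/2$ & $\exp[\Omega((sL^2/\log s)^{1/3})]$\\
SIC-Arc (Thm.~\ref{thm:arc}) & $O(\exp[8.2\,(sL^2)^{1/3}])$ & $1$ & non-adaptive local (Thm.~\ref{thm:nonadaptive})\\ \hline
Signed walk (Thm.~\ref{thm:walk}) & $O(s^3\epsilon^{-7}(2+s/L)^{5.5L})$ & $O(s\epsilon^{-2})$ & $(2+s/L)^{\Omega(L)}$\\
 & & & all single-copy (Thm.~\ref{thm:singlecopy})
\end{tabular}
\caption{\textbf{Local strategies for CE estimation at constant confidence.} The theorems give the parameter ranges. Each new estimator needs $O(sM)$ elementary operations of post-processing. The Arc estimators also need a table of $s+1$ numbers, computed once.}
\label{table}
\end{table}

\section{Main Results}

We begin with LRM and SIC data, for which we give a subexponential estimator and a nearly matching lower bound. We then introduce signed 2-designs and use them to obtain our main result, an adaptive local protocol with the optimal scaling of Eq.~\eqref{eq:headline}. Table~\ref{table} compares the bounds, and Appendix~\ref{app:proofs} contains the proofs.

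\subsection{CEs via LRMs and SICs}

Both measurement schemes produce pairs of outcome strings. For an LRM pair, one draws an independent random Clifford or Haar unitary for each qubit, applies the same unitaries to two copies, and measures each copy in the computational basis. For a SIC pair, one measures every qubit of two copies with a fixed SIC-POVM. Let $H$ be the number of positions at which the two strings agree, and put
\begin{equation}
 \nu=\begin{cases}2/3&\text{for LRMs},\\ 1/3&\text{for SICs},\end{cases}
 \qquad \kappa=\frac{1-\nu}{\nu}.
\end{equation}
The estimators of Ref.~\cite{coffman} assign the value $\nu^{-s}$ to a pair with $H=s$ and zero to any other pair. They therefore depend on an exponentially rare event. Pairs that agree only in part also carry information.

\begin{proposition}[CEs via partial agreements]\label{prop:gen}
Let $F(z)=\tr[\rho^{\otimes2}\prod_i(\Pi_+^i+z\Pi_-^i)]$. Then $F(0)=Z(\rho)$, $|F(z)|\leq1$ for $|z|\leq1$, and for $z\neq0$,
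\begin{equation}\label{eq:gen}
 F(z)=\E\left[z^s\Big(1+\frac{z^{-1}-1}{\nu}\Big)^{H}\right].
\end{equation}
\end{proposition}

The polynomial $F$ is the generating function for the number of singlets in a Bell measurement of $\rho^{\otimes2}$. The agreement pattern is a noisy version of that measurement, in which a singlet never gives agreement and a triplet gives agreement with probability $\nu$. CE estimation thus reduces to a classical problem of \emph{noisy population recovery}. The cube-root exponent below, and the complex-analytic approach to it, come from the solutions of that problem by Polyanskiy, Suresh, and Wu \cite{psw} and by De, O'Donnell, and Servedio \cite{dos}. Flammia and O'Donnell \cite{fo} have applied population recovery to Pauli channels.

\subsubsection{Arc Estimator}

The random variable in Eq.~\eqref{eq:gen} has moderate variance on a short arc of the unit circle around $z=1$. We recover $F(0)$ from that arc with a Carleman-type formula \cite{aizenberg}, at the price of a small bias. For $L\leq s$, define
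\begin{gather}
 \vartheta=\Big(\frac{\pi L}{\kappa s}\Big)^{1/3}<\pi,\qquad
 G(z)=\exp\Big(\frac{2L}{\vartheta}\sum_{k\geq1}\frac{\sin k\vartheta}{k}z^k\Big),\\
 f(H)=\operatorname{Re}\int_{-\vartheta}^{\vartheta}G(e^{i\theta})\,e^{is\theta}\Big(1+\frac{e^{-i\theta}-1}{\nu}\Big)^H\frac{d\theta}{2\pi}.
\end{gather}

\begin{theorem}[CE Estimation via LRM or SIC Data]\label{thm:arc}
Let $L\leq s$ and $A=3(\pi^2\kappa sL^2)^{1/3}$. Collect $\lceil8\log(1/\delta)\rceil$ batches of $\lceil e^A/4\rceil$ independent pairs, and let $\hat\CC$ be the median of the batch means of $1-f(H)$. Then $\hat\CC$ has precision $\epsilon$ and confidence $1-\delta$, and $M=O(e^A\log(2/\delta))$.
\end{theorem}

The values $f(0),\dots,f(s)$ do not depend on the data, so each pair is processed by one string comparison and one table lookup.

\subsubsection{Limits of Non-adaptive Measurements}

One might hope to reach polynomial cost with other local POVMs, or with statistics of many shots at once. Neither is possible without adaptivity.

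\begin{theorem}[Non-adaptive Lower Bound]\label{thm:nonadaptive}
There is an absolute constant $c>0$ such that the following holds for $s\geq3$, $\epsilon\leq1/10$, and $L\leq cs/\log s$. A non-adaptive local protocol with precision $\epsilon$ and confidence $2/3$ on all $s$-qubit states $\rho$ needs
\begin{equation}
 M\geq\frac16\exp\left[c\,(sL^2/\log s)^{1/3}\right].
\end{equation}
\end{theorem}

The hard states are mixed, so the theorem concerns protocols that measure a subsystem $S$ of a pure state with $n\geq2s$. The proof hides two mixtures with matching moments \cite{wuyang} in a random local basis. Arulandu \textit{et al.} \cite{arulandu} used this device to show that adaptivity is needed for agnostic tomography of product mixed states.

\subsection{CEs via Signed 2-designs}

Coffman \textit{et al.} \cite{coffman} expressed the CEs through local projective 2-designs, that is, through decompositions of $\Pi_+$ into terms $\phi^{\otimes2}$ with positive weights. We allow negative weights, and we apply the decomposition to one qubit at a time.

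\begin{definition}[Signed 2-design]
A signed 2-design is a finite family of real numbers $c_x$ and qubit states $\ket{\phi_x}$ with $\sum_xc_x\phi_x^{\otimes2}=\Pi_+$.
\end{definition}

Let $t_x=\tr[\rho(\phi_x\otimes\II)]$, and let $\rho_x$ be the state of the other qubits when the first is found in $\phi_x$. Substituting the design for $\Pi_+^1$ in Eq.~\eqref{eq:Z} gives
\begin{equation}\label{eq:recursion}
 Z(\rho)=\sum_xc_x\,t_x^2\,Z(\rho_x),
\end{equation}
where terms with $t_x=0$ vanish.

If $\sum_x|c_x|t_x^2\leq1$, Eq.~\eqref{eq:recursion} describes a random walk. The walk moves to $\rho_x$ with probability $|c_x|t_x^2$ and records the sign of $c_x$, or else it stops and returns zero. Then $Z(\rho)$ is the expected product of the signs. Each step requires only a single-qubit marginal of the current state, which can be prepared from $\rho$ by post-selection.

The difficulty is the cost of post-selection. With a fixed SIC, its success probability typically decays exponentially along the walk, even for a product state. We avoid this by adapting the design to the marginal.

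\begin{lemma}[Adapted signed 2-design]\label{lem:design}
Write a qubit state in its eigenbasis as $\omega=p\proj0+q\proj1$, with $0<q\leq1/2$ and $p=1-q$. Define
\begin{equation}\label{eq:design}
\begin{aligned}
 \ket{\phi_0}&=\ket0, & c_0&=1-\frac qp,\\
 \ket{\phi_1}&=\ket1, & c_1&=1-\frac p{4q},\\
 \ket{\phi_x}&=\frac{\sqrt{2q}\ket0+e^{2\pi ix/3}\sqrt p\ket1}{\sqrt{1+q}},\qquad & c_x&=\frac{(1+q)^2}{12pq}\quad(x=2,3,4).
\end{aligned}
\end{equation}
Put $u_x=\bra{\phi_x}\omega\ket{\phi_x}$ and $w_x=|c_x|u_x^2$. Then:
\begin{enumerate}
\item[(a)] Eq.~\eqref{eq:design} is a signed 2-design.
\item[(b)] $\sum_xw_x\leq1-q/2$ and $\sum_{x\neq0}w_x\leq5q/2$.
\item[(c)] $\sum_xw_xu_x^{-\gamma}\leq1+3\gamma(5/6)^{1/\gamma}$ for every $\gamma\in(0,1]$.
\item[(d)] If $|t_x-u_x|\leq\Delta$ for all $x$, then $\sum_x|c_x|\,|t_x^2-u_x^2|\leq4\Delta+2\Delta^2/q$.
\end{enumerate}
\end{lemma}

At $q=1/2$ we have $c_0=0$, and the other four states form an ordinary SIC. The weight $c_1$ becomes negative for $q<1/5$.

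Part (b) explains the design. The branch $x=0$ lowers the post-selection probability only by the factor $1-q$. The other branches can be expensive, but together they are at most five times as likely as stopping. A walk therefore rarely takes more than $O(L)$ expensive steps. Part (c) makes this quantitative, and part (d) lets us replace the true marginal by an estimate.

Sampling signs in this way is familiar from quasi-probability simulation \cite{pashayan}. Induction over sites has been used to analyze the product test \cite{sw}, and single-qubit bases adapted to conditional states have been used to certify a known state \cite{gho}. The new ingredient here is the design of Lemma~\ref{lem:design}.

\subsubsection{Signed-walk Estimator}

Set
\begin{equation}\label{eq:params}
 \eta=\frac{\epsilon}{64s},\qquad g=\log_{6/5}\Big(2+\frac sL\Big),\qquad P_0=e^{-(g+3)L},\qquad N_0=\Big\lceil\frac{3}{2\eta^2P_0}\Big\rceil.
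\end{equation}
One walk selects qubit states $\varphi_1,\varphi_2,\dots$ and returns $Y\in\{-1,0,1\}$. It starts with $Y=1$ and performs the following steps for $i=1,\dots,s$.
\begin{enumerate}
\item For each Pauli operator $\sigma_a$, $a=1,2,3$, take $N_0$ fresh copies. On each copy, measure every qubit $j<i$ in the basis $\{\varphi_j,\II-\varphi_j\}$, and measure $\sigma_a$ on qubit $i$. Keep the shots in which every qubit $j<i$ gave $\varphi_j$. Let $\hat r_a$ be the mean outcome of $\sigma_a$ over the kept shots, or $0$ if there are none.
\item Let $\omega$ be the state whose Bloch vector is the point closest to $\hat{\mathbf r}$ in the ball of radius $1-2\eta$ about the origin. Form its design from Eq.~\eqref{eq:design}.
\item Choose $x$ with probability $w_x$, set $\varphi_i=\phi_x$, and multiply $Y$ by the sign of $c_x$. With the remaining probability $1-\sum_xw_x$, stop and return $0$.
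\end{enumerate}
A walk that completes all $s$ rounds returns $Y$.

\begin{theorem}[CE Estimation via Adaptive Local Measurements]\label{thm:walk}
Run $R=\lceil8\epsilon^{-2}\log(2/\delta)\rceil$ independent walks, and let $\hat\CC=1-\frac1R\sum_{k=1}^RY_k$. For every state $\rho$, this estimator has precision $\epsilon$ and confidence $1-\delta$. It uses at most $3sR$ measurement settings and
\begin{equation}
 M\leq3sRN_0=O\left(\frac{s^3}{\epsilon^7}\Big(2+\frac sL\Big)^{5.5L}\log\frac2\delta\right)
\end{equation}
copies, including those discarded in post-selection.
\end{theorem}

Each setting is a product basis fixed before the copy is measured, so no ancillas or mid-circuit feed-forward are required. The walks can run in parallel, in $s$ rounds. Apart from reading the outcomes, each step involves only $2\times2$ matrices.

\subsubsection{Optimality Among Single-copy Measurements}

The degree of the polynomial in Theorem~\ref{thm:walk} grows as $\log(1/\epsilon)$. This growth is unavoidable, even if locality is dropped.

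\begin{theorem}[Single-copy Lower Bound]\label{thm:singlecopy}
There are absolute constants $c,\epsilon_0>0$ such that, for all $s\geq2$ and $\epsilon\leq\epsilon_0$, every single-copy protocol with precision $\epsilon$ and confidence $2/3$ needs $M\geq(2+s/L)^{cL}$. This holds even when $S=[n]$, so that $\rho$ is pure.
\end{theorem}

As in Refs.~\cite{liuwei,beckey25}, the proof compares a random pure state with a product of two random pure states. We confine these states to subspaces of Hamming weight $\Theta(L)$. The CEs then differ by more than the target precision, while the subspaces remain large.

\begin{corollary}[Single-copy sample complexity of the CEs]\label{cor}
For $s\geq2$ and $\epsilon\leq\epsilon_0$, let $M^*$ be the least number of copies with which a single-copy protocol achieves precision $\epsilon$ and confidence $2/3$. Then
\begin{equation}
 \log M^*=\Theta\big(L\log(2+s/L)\big),
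\end{equation}
with absolute implied constants. The same holds for local protocols.
\end{corollary}

This follows from Theorems~\ref{thm:walk} and \ref{thm:singlecopy}, since $\log s\leq L+\log(2+s/L)$ lets us absorb the prefactor $s^3\epsilon^{-7}$. At $\epsilon=1/s$, single-copy protocols need $s^{\Theta(\log s)}$ copies, whereas Bell measurements need $O(s^2)$. The single-copy cost is exponential in $s$ only when $\epsilon$ is exponentially small.

\subsection{Mixed States}

Theorems~\ref{thm:arc} and \ref{thm:walk} estimate $Z(\rho)$ for arbitrary $\rho$, so their guarantees do not require a pure preparation. For a mixed global state, however, $1-Z(\rho)$ also responds to classical mixing. The lower bound on the convex-roof CE discussed in Refs.~\cite{beckey23,coffman} is
\begin{equation}
 2^{-n}+(1-2^{-n})\tr[\rho^2]-Z(\rho).
\end{equation}
Our results make the last term accessible at polynomial cost for fixed precision. The global purity still requires $\Omega(2^{n/2})$ single-copy measurements in the worst case \cite{cchl}, and it is the only exponential cost left in this bound.

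\section{Future Directions and Conclusions}

Several questions remain. Our improvements are asymptotic. The constants have not been optimized, and the guarantees of Ref.~\cite{coffman} are still smaller for tens of qubits. The sharp constant in Corollary~\ref{cor} is unknown, and it may differ between local and global measurements. We also do not know whether Theorem~\ref{thm:nonadaptive} extends to pure states with $S=[n]$, or whether its logarithmic factor can be removed. Finally, signed designs for qudits or for higher moments might give similar protocols for other nonlinear quantities.

In summary, single-qubit measurements estimate every CE to any fixed precision with polynomial resources. Global single-copy measurements can improve on them by at most a constant in the exponent. For local measurements on a general subsystem, adaptivity is necessary for polynomial cost, although one fixed setting already gives subexponential cost.

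\appendix

\section{Preliminaries}

In the lower bounds we assume that all POVM elements have rank one, since refining a POVM loses no information. We write sums over outcomes, which become integrals for continuous POVMs. For a Haar-random unit vector $\ket\chi$ in a $D$-dimensional space, we use the standard identity
\begin{equation}\label{eq:haar}
 \E[\chi^{\otimes N}]=\frac{\sum_{\tau\in S_N}U_\tau}{D(D+1)\cdots(D+N-1)},
\end{equation}
where $U_\tau$ permutes the copies. The next lemma is due to Chen \textit{et al.} \cite{cchl}. We include its short proof.

\begin{lemma}\label{lem:haar}
Let $Q$ project onto a $D$-dimensional subspace $V$. Run a single-copy protocol either on $N$ copies of one Haar-random state in $V$, or on $N$ copies of $Q/D$. The two distributions of the outcome sequence have TV distance at most $N^2/(2D)$.
\end{lemma}

\begin{proof}
Restrict the POVMs to $V$. An outcome sequence has probability $\prod_k\bra{v_k}\rho\ket{v_k}$, where the unnormalized vectors $v_k\in V$ are determined by the sequence. Let $\Gamma$ be their Gram matrix. For $Q/D$, the probability is $D^{-N}\prod_k\Gamma_{kk}$. For the random state, Eq.~\eqref{eq:haar} gives $\operatorname{per}\Gamma/\prod_{k=0}^{N-1}(D+k)$.

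Every positive semidefinite matrix obeys $\operatorname{per}\Gamma\geq\prod_k\Gamma_{kk}$ \cite{marcus}. The second probability is therefore at least the first multiplied by $\prod_{k=0}^{N-1}(1+k/D)^{-1}\geq1-N^2/(2D)$. Summing over the sequences for which the first probability is larger proves the claim.
\end{proof}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{LRMs and SICs}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The coefficient of $z^k$ in $F$ is the probability of finding exactly $k$ singlets in $\rho^{\otimes2}$. This gives the first two claims.

The average of $\phi^{\otimes2}$ over a qubit 2-design is $\Pi_+/3$. For LRMs, agreement at one site therefore corresponds to the averaged POVM element $2\cdot\Pi_+/3$. For a SIC, whose four POVM elements have the form $\phi/2$, it corresponds to $4\cdot\frac14\cdot\Pi_+/3$. In both cases the element is $\nu\Pi_+$. The unitaries at different sites are independent, so for any complex $\xi$,
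\begin{equation}\label{eq:mgf}
 \E[\xi^H]=\tr\Big[\rho^{\otimes2}\prod_i\big(\II+\nu(\xi-1)\Pi_+^i\big)\Big].
\end{equation}
For $\xi=1+(z^{-1}-1)/\nu$ we have $z(\II+\nu(\xi-1)\Pi_+)=\Pi_++z\Pi_-$, which proves Eq.~\eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
The indicator function of $|\theta|<\vartheta$ has Fourier series $\frac\vartheta\pi+\frac2\pi\sum_{k\geq1}\frac{\sin k\vartheta}{k}\cos k\theta$. Hence $\log|G|$ is the Poisson integral of the function equal to $\pi L/\vartheta-L$ on this arc and to $-L$ elsewhere. Thus $G$ is bounded and analytic in the open unit disk, with $G(0)=1$. The series defining $G$ sums to $\frac1{2i}[\log(1-ze^{-i\vartheta})-\log(1-ze^{i\vartheta})]$, so $G$ extends continuously to the circle except at $e^{\pm i\vartheta}$.

The mean value property and dominated convergence give
\begin{equation}
 Z(\rho)=G(0)F(0)=\int_{-\pi}^{\pi}G(e^{i\theta})F(e^{i\theta})\frac{d\theta}{2\pi}.
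\end{equation}
By Proposition~\ref{prop:gen}, $\E f(H)$ is the real part of the same integral restricted to the arc. Off the arc, $|GF|\leq e^{-L}$. Therefore $|\E f(H)-Z(\rho)|\leq\epsilon/8$.

For the variance, let $\xi_\theta=1+(e^{-i\theta}-1)/\nu$. Then
\begin{equation}
 0\leq\nu(|\xi_\theta|^2-1)=2\kappa(1-\cos\theta)\leq\kappa\theta^2.
\end{equation}
Equation~\eqref{eq:mgf} with $\xi=|\xi_\theta|^2$ gives $\E|\xi_\theta|^{2H}\leq e^{\kappa s\theta^2}$. By Minkowski's inequality and the choice of $\vartheta$,
\begin{equation}
 \E[f(H)^2]\leq\exp\Big(\frac{2\pi L}{\vartheta}-2L+\kappa s\vartheta^2\Big)=\frac{\epsilon^2}{64}e^A.
\end{equation}
Proposition~\ref{prop:mom} with $t=\epsilon/2$ now applies with the stated batch size. With probability at least $1-\delta$, the total error is at most $\epsilon/2+\epsilon/8<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
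Put $\ell=\log(1/\epsilon)$, so that $L/2\leq\ell\leq L$. Define
\begin{equation}
 J=\left\lfloor\Big(\frac{s\ell^2}{8e\cdot288^2\log s}\Big)^{1/3}\right\rfloor,\qquad a_-=\frac{2\ell}s,\qquad a_+=\frac{288J^2}{s\ell}.
\end{equation}
For small enough $c$, the hypothesis gives $\ell\leq J\leq s$. It follows that
\begin{equation}\label{eq:Jfacts}
 y:=\sqrt{\frac{a_-}{a_+}}=\frac\ell{12J}\leq\frac1{12},\qquad 8e\,s\,a_+^2\log s\leq J,\qquad \frac1s\leq a_+\leq\frac14.
\end{equation}

\emph{Step 1: two distributions with matching moments.}
Let $a_0<\dots<a_J$ be the extremal points of the Chebyshev polynomial $T_J$ rescaled to $[a_-,a_+]$. Lagrange interpolation gives weights $\lambda_j$ with $P(0)=\sum_j\lambda_jP(a_j)$ for every polynomial $P$ of degree at most $J$. In particular, $\sum_j\lambda_j=1$. The weights alternate in sign because $0<a_0$, and the rescaled $T_J$ takes alternating values $\pm1$ at the nodes. Hence
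\begin{equation}
 \Lambda:=\sum_j|\lambda_j|=T_J\Big(\frac{1+y^2}{1-y^2}\Big)\leq\Big(\frac{1+y}{1-y}\Big)^J\leq e^{3yJ}=\epsilon^{-1/4}.
\end{equation}
Writing $\delta_a$ for a point mass, define the probability measures
\begin{equation}
 \mu=\frac2{\Lambda+1}\Big(\delta_0+\sum_{\lambda_j<0}|\lambda_j|\delta_{a_j}\Big),\qquad
 \mu'=\frac2{\Lambda+1}\sum_{\lambda_j>0}\lambda_j\delta_{a_j}.
\end{equation}
Their moments agree up to order $J$, and $\mu(\{0\})\geq1/\Lambda\geq\epsilon^{1/4}$.

\emph{Step 2: two states with different CEs.}
For unit vectors $\mathbf m_1,\dots,\mathbf m_s\in\mathbb R^3$, let
\begin{equation}
 \rho_\mu=\int\bigotimes_{i=1}^s\frac{\II+(1-2a)\,\mathbf m_i\cdot\boldsymbol\sigma}{2}\,d\mu(a),
\end{equation}
and define $\rho_{\mu'}$ likewise. For every choice of the vectors,
\begin{equation}
 Z(\rho_\mu)=\iint\Big(1-\frac{a+b-2ab}{2}\Big)^sd\mu(a)\,d\mu(b).
\end{equation}
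The term $a=b=0$ gives $Z(\rho_\mu)\geq\sqrt\epsilon>3\epsilon$. On the support of $\mu'$ we have $a+b-2ab\geq a_-$, so $Z(\rho_{\mu'})\leq e^{-sa_-/2}=\epsilon$. The protocol must therefore distinguish the two states, and its outcome distributions must have TV distance at least $1/3$.

\emph{Step 3: the information in one copy.}
Fix a product POVM. Its single-qubit elements have the form $\alpha(\II+\mathbf n\cdot\boldsymbol\sigma)$ with $|\mathbf n|=1$, and at each site the weights $\alpha$ sum to one. Draw the $\mathbf m_i$ independently and uniformly from the sphere. For each fixed outcome, the numbers $t_i=\mathbf n_i\cdot\mathbf m_i$ are independent and uniform on $[-1,1]$. Summing over outcomes, the expected TV distance for this copy equals $\frac12\|K\|_1$, where
\begin{equation}
 K(\mathbf t)=\int\prod_{i=1}^sk_a(t_i)\,d(\mu-\mu')(a),\qquad k_a(t)=\frac{1+(1-2a)t}2,
\end{equation}
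and the norm is that of $L^1([-1,1]^s)$.

Write $k_a=k_{a_+}[1+(a-a_+)\zeta]$ with $\zeta(t)=-t/k_{a_+}(t)$. Under the probability density $k_{a_+}$, the function $\zeta$ has mean zero and second moment
\begin{equation}
 v\leq\int_{-1}^1\frac{dt}{k_{a_+}(t)}=\frac2{1-2a_+}\log\frac{1-a_+}{a_+}\leq4\log s.
\end{equation}
Expanding the product gives
\begin{equation}
 \frac{K(\mathbf t)}{\prod_ik_{a_+}(t_i)}=\sum_{B\subseteq[s]}d_{|B|}\prod_{i\in B}\zeta(t_i),\qquad d_j=\int(a-a_+)^j\,d(\mu-\mu')(a).
\end{equation}
Here $d_j=0$ for $j\leq J$, and $|d_j|\leq2a_+^j$ for all $j$. The terms are orthogonal under the product density. The Cauchy--Schwarz inequality, the bound $\binom sj\leq(es/j)^j$, and Eq.~\eqref{eq:Jfacts} yield
\begin{equation}
 \|K\|_1^2\leq4\sum_{j>J}\binom sj(va_+^2)^j\leq4\sum_{j>J}2^{-j}=4\cdot2^{-J}.
\end{equation}

\emph{Step 4: all copies.}
Condition on the protocol's choice of POVMs. For fixed $\mathbf m_i$, the outcomes of different copies are independent, so the total TV distance is at most the sum of the single-copy distances. Averaging over the $\mathbf m_i$ and the POVMs gives $1/3\leq M2^{-J/2}$. The theorem follows for small enough $c$.
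\end{proof}

\subsection{Signed 2-designs}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
(a) Let $\ket T=(\ket{01}+\ket{10})/\sqrt2$. For $x=2,3,4$,
\begin{equation}
 \ket{\phi_x}^{\otimes2}=\frac{2q\ket{00}+2\sqrt{pq}\,e^{2\pi ix/3}\ket T+p\,e^{4\pi ix/3}\ket{11}}{1+q}.
\end{equation}
The off-diagonal terms cancel in the sum over the three phases, leaving
\begin{equation}
 \sum_{x=2}^4c_x\phi_x^{\otimes2}=\frac qp\proj{00}+\proj T+\frac p{4q}\proj{11}.
\end{equation}
Adding the terms $x=0,1$ gives $\Pi_+$.

(b) We have $u_0=p$, $u_1=q$, and $u_x=3pq/(1+q)$ for $x\geq2$. Since $q\leq1/2$, every $u_x$ is at least $q$. The weights are
\begin{equation}
 w_0=p(p-q),\qquad w_1=q\,|q-p/4|,\qquad w_2=w_3=w_4=\tfrac34pq.
\end{equation}
If $q\geq p/4$, then $\sum_{x\neq0}w_x=q^2+2pq\leq2q$ and $\sum_xw_x=1-pq\leq1-q/2$. If $q<p/4$, then $\sum_{x\neq0}w_x=\frac52pq-q^2$ and $\sum_xw_x=1-\frac12q-\frac32q^2$. Both claims hold in each case.

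(c) Concavity gives $p^{-\gamma}=(1+q/p)^\gamma\leq1+\gamma q/p$. Since $w_0\leq p$, we get $w_0(u_0^{-\gamma}-1)\leq\gamma q$. Using (b) and $u_x\geq q$,
\begin{equation}
 \sum_xw_xu_x^{-\gamma}\leq1-\frac q2+\gamma q+\frac{5q}2(q^{-\gamma}-1)=1-(3-\gamma)q+\frac52q^{1-\gamma}.
\end{equation}
Let $b=(5/6)^{1/\gamma}$. The weighted arithmetic--geometric mean inequality gives
\begin{equation}
 \tfrac52q^{1-\gamma}=3q^{1-\gamma}b^\gamma\leq3(1-\gamma)q+3\gamma b.
\end{equation}
The sum is therefore at most $1-2\gamma q+3\gamma b\leq1+3\gamma b$.

(d) Direct substitution gives
\begin{equation}
 \sum_x|c_x|u_x=(p-q)+|q-p/4|+\tfrac34(1+q)=\max\{\tfrac32,\,2-\tfrac52q\}\leq2.
\end{equation}
Since $u_x\geq q$, it follows that $\sum_x|c_x|\leq2/q$. Now use $|t_x^2-u_x^2|\leq2u_x\Delta+\Delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Consider a walk that has selected $\Phi=\varphi_1\otimes\dots\otimes\varphi_i$, with $k=s-i$ qubits remaining. Let $P=\tr[\rho(\Phi\otimes\II)]$ be its post-selection probability. If $P>0$, let $\rho_\Phi$ be the conditional state of the remaining qubits. Let $\mu(\Phi)\in[-1,1]$ be the expected product of all later signs, where a stopped walk counts as zero. This depends only on $\Phi$, because each round uses fresh copies.

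\emph{Step 1: accuracy of one round.}
Suppose $k\geq1$ and $P\geq P_0$. Let $\mathbf r$ be the Bloch vector of the first qubit of $\rho_\Phi$. For each Pauli operator, the number $K$ of kept shots is binomial with parameters $N_0$ and $P$. Given $K\geq1$, the mean squared error of $\hat r_a$ is at most $1/K$. Given $K=0$, it is at most $1$. Both are at most $2/(K+1)$, and $\E[1/(K+1)]\leq1/(N_0P)$. Hence
\begin{equation}
 \E|\hat{\mathbf r}-\mathbf r|^2\leq\frac6{N_0P}\leq4\eta^2.
\end{equation}

Projection onto the ball of radius $1-2\eta$ does not increase distances, and it moves $\mathbf r$ by at most $2\eta$. Thus the Bloch vector of $\omega$ is within $|\hat{\mathbf r}-\mathbf r|+2\eta$ of $\mathbf r$. The true probabilities $t_x=\tr[\rho_\Phi(\phi_x\otimes\II)]$ then satisfy
\begin{equation}
 |t_x-u_x|\leq\Delta:=\tfrac12|\hat{\mathbf r}-\mathbf r|+\eta,\qquad \E[\Delta^2]\leq4\eta^2.
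\end{equation}
The smaller eigenvalue of $\omega$ is at least $\eta$, so Lemma~\ref{lem:design}(d) gives
\begin{equation}\label{eq:oneround}
 \E_\omega\sum_x|c_x|\,|t_x^2-u_x^2|\leq8\eta+8\eta=16\eta.
\end{equation}

\emph{Step 2: bias of the walk.}
Put $\gamma=1/g\in(0,1]$ and $\beta=3\gamma(5/6)^g$. We claim that, whenever $P>0$,
\begin{equation}\label{eq:induction}
 |\mu(\Phi)-Z(\rho_\Phi)|\leq16\eta k+2(1+\beta)^k\Big(\frac{P_0}P\Big)^\gamma.
\end{equation}
We use induction on $k$. For $k=0$, both $\mu$ and $Z$ equal $1$. For $P<P_0$, the claim holds because its left side is at most $2$.

Now let $k\geq1$ and $P\geq P_0$. Write $\mu_x=\mu(\Phi\otimes\phi_x)$ and $Z_x=Z(\rho_{\Phi\otimes\phi_x})$, with $Z_x=0$ if $t_x=0$. By Lemma~\ref{lem:design}(a), Eq.~\eqref{eq:recursion} is exact for every value of $\omega$. Together with the definition of the walk, this gives
\begin{equation}
 \mu(\Phi)-Z(\rho_\Phi)=\E_\omega\sum_xc_x\big(u_x^2\mu_x-t_x^2Z_x\big).
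\end{equation}
Let $m_x=\min\{t_x,u_x\}$. Since $|\mu_x|\leq1$ and $|Z_x|\leq1$,
\begin{equation}
 |u_x^2\mu_x-t_x^2Z_x|\leq|u_x^2-t_x^2|+m_x^2\,|\mu_x-Z_x|.
\end{equation}
The first term contributes at most $16\eta$, by Eq.~\eqref{eq:oneround}. The second vanishes if $t_x=0$. Otherwise $\Phi\otimes\phi_x$ has post-selection probability $Pt_x>0$, and the induction hypothesis applies. Lemma~\ref{lem:design}(b) and (c) give
\begin{equation}
 \sum_x|c_x|m_x^2\leq1,\qquad \sum_{x:\,t_x>0}|c_x|m_x^2t_x^{-\gamma}\leq\sum_x|c_x|u_x^{2-\gamma}\leq1+\beta.
\end{equation}
The second term therefore contributes at most $16\eta(k-1)+2(1+\beta)^k(P_0/P)^\gamma$. This proves Eq.~\eqref{eq:induction}.

\emph{Step 3: choice of parameters.}
At the start of the walk, $P=1$ and $k=s$. By Eq.~\eqref{eq:params},
\begin{equation}
 s\beta=\frac{3\gamma s}{2+s/L}\leq3\gamma L,\qquad P_0^\gamma=e^{-L-3\gamma L}.
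\end{equation}
Consequently,
\begin{equation}
 |\E Y-Z(\rho)|\leq16\eta s+2e^{-L}=\frac\epsilon2.
\end{equation}
Since $Y\in[-1,1]$, Proposition~\ref{prop:hoeffding} with $t=\epsilon/2$ gives the stated precision and confidence.

Each walk uses at most $3s$ settings, with $N_0$ copies per setting. Finally, $N_0=O(s^2\epsilon^{-5}e^{gL})$ and $e^{gL}=(2+s/L)^{L/\log(6/5)}$, where $1/\log(6/5)<5.5$.
\end{proof}

\subsection{Single-copy Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:singlecopy}]
Let $C$ be a large absolute constant, fixed below. We first treat $s\geq CL$. Put
\begin{equation}
 m=\lfloor s/2\rfloor,\qquad h=\Big\lfloor\log_{16}\frac1{6\epsilon}\Big\rfloor,\qquad D=\binom mh.
\end{equation}
For small enough $\epsilon_0$ we have $L/4\leq h\leq L/2$. For large enough $C$,
\begin{equation}\label{eq:D}
 D\geq(m/h)^h\geq\Big(\frac s{2L}\Big)^{L/4}\geq7.
\end{equation}

\emph{Step 1: two ensembles with different mean CEs.}
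Let $Q$ project onto the span $V$ of the $m$-bit strings of Hamming weight $h$. In the first ensemble, the state is $\ket{\chi_1}\otimes\ket{\chi_2}$, with independent Haar-random factors in $V$. In the second, it is a Haar-random state in $V\otimes V$. If $s$ is odd, the last qubit is $\ket0$ in both, which does not affect $Z$.

Basis strings $\mathbf x,\mathbf y$ at Hamming distance $d$ satisfy $\bra{\mathbf x,\mathbf y}\prod_i\Pi_+^i\ket{\mathbf x,\mathbf y}=2^{-d}$. Strings of weight $h$ have $d\leq2h$, so $z:=Z(Q/D)\geq4^{-h}$. Exchanging the two full copies acts as the identity on the range of $\prod_i\Pi_+^i$. Equation~\eqref{eq:haar} with $N=2$ therefore gives $\E Z(\chi_1)=2Dz/(D+1)$. Applying the same calculation to $V\otimes V$ and using multiplicativity, the two ensemble means differ by
\begin{equation}\label{eq:gap}
 \E_1Z-\E_2Z=z^2\left[\frac{4D^2}{(D+1)^2}-\frac{2D^2}{D^2+1}\right]\geq z^2\geq16^{-h}\geq6\epsilon.
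\end{equation}

\emph{Step 2: the ensembles are hard to distinguish.}
Consider any single-copy protocol on $N$ copies. With $\chi_2$ fixed, it is a single-copy protocol on $\chi_1$. By Lemma~\ref{lem:haar}, replacing $\chi_1$ by $Q/D$ changes the outcome distribution by at most $N^2/(2D)$ in TV distance. We can then replace $\chi_2$ by $Q/D$ at the same cost. By the same lemma, the second ensemble gives a distribution within $N^2/(2D^2)$ of that for $(Q/D)^{\otimes2}$. The two ensembles thus give distributions within TV distance $2N^2/D$.

\emph{Step 3: consequence for estimation.}
Given an estimator that uses $M$ copies, run it $R=\lceil18\log(1/\epsilon)\rceil$ times, take the median, and clip it to $[0,1]$. The median fails only if at least half of the runs fail. By Hoeffding's one-sided bound, this has probability at most $e^{-2R(1/6)^2}\leq\epsilon$. The expected output is therefore within $2\epsilon$ of the CE for every input. Step 2 and Eq.~\eqref{eq:gap} now give
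\begin{equation}
 6\epsilon\leq4\epsilon+\frac{2(RM)^2}D,\qquad\text{so}\qquad M\geq\frac{\sqrt{\epsilon D}}R.
\end{equation}
With Eq.~\eqref{eq:D}, this yields
\begin{equation}
 \log M\geq\frac L8\log\frac s{2L}-\frac L2-\log(18L+1)\geq\frac L{16}\log\Big(2+\frac sL\Big),
\end{equation}
where the last inequality holds for all $s\geq CL$ once $C$ is large enough.

\emph{Step 4: the range $2\leq s<CL$.}
Compare $\ket{00}$ with $\sqrt{1-a}\ket{00}+\sqrt a\ket{11}$ for $a=3\epsilon$, with all other qubits in $\ket0$. Their CEs are $0$ and $a(1-a)$, which exceeds $2\epsilon$ for $\epsilon<1/9$. The trace distance between $M$ copies of these states is $\sqrt{1-(1-a)^M}\leq\sqrt{aM}$, and it must be at least $1/3$. Hence $M\geq1/(27\epsilon)\geq e^{L/2}$ for small enough $\epsilon_0$. Since $2+s/L\leq2+C$, the theorem follows with $c=\min\{1/16,\,1/(2\log(2+C))\}$.
\end{proof}

\end{document}
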